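# Kernel Bounds for Path and Cycle Problems Parameterized by a Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bodlaender, Jansen, and Kratsch gave polynomial kernels for LONG CYCLE and related problems parameterized by a vertex cover, and asked whether HAMILTONIAN CYCLE has one when parameterized by a feedback vertex set. We answer this question and determine the optimal exponent. For a feedback vertex set of size $\ell$ there is a kernel with $\mathcal O(\ell^5)$ vertices and edges, and there is none of bit size $\mathcal O(\ell^{5-\varepsilon})$ unless NP $\subseteq$ coNP/poly. We also give polynomial kernels for LONG CYCLE and LONG PATH under the same parameterization.

## 1 Introduction

The problem of finding a long path or cycle is a standard example of a fixed-parameter tractable problem that, when parameterized by the solution size, has no polynomial kernel unless NP $\subseteq$ coNP/poly. Bodlaender, Jansen, and Kratsch [5] therefore studied parameters that measure the structure of the input graph. They showed that LONG CYCLE has a polynomial kernel parameterized by a vertex cover, by the max leaf number, or by a modulator to a cluster graph. They also showed that a modulator to an outerplanar graph does not suffice, even for HAMILTONIAN CYCLE.

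These results settle the deletion distance to treewidth zero and to treewidth two. The remaining case, a feedback vertex set, was posed as an open problem in [5]. There were reasons to expect a negative answer: already for the deletion distance to a single path, polynomial kernels are ruled out for DIRECTED HAMILTONIAN CYCLE, DISJOINT PATHS, and DISJOINT CYCLES [5, 7].

Let $\ell$ be the size of a given feedback vertex set. We prove the following; all algorithms are deterministic.

1. HAMILTONIAN CYCLE and HAMILTONIAN PATH have kernels with $\mathcal O(\ell^5)$ vertices and edges (Theorem 3, Corollary 1).

2. LONG CYCLE and LONG PATH have polynomial kernels (Theorem 4, Corollary 2). Every vertex cover is a feedback vertex set, so this extends the polynomial kernelizability shown in [5] to a smaller parameter.

3. The exponent five in the first result is optimal. Unless NP $\subseteq$ coNP/poly, none of the four problems can be compressed to $\mathcal O(\ell^{5-\varepsilon})$ bits, even if the remaining forest is a disjoint union of paths (Theorem 5, Corollary 3).

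**Related work.** Włodarczyk [17] recently placed LONG PATH parameterized by the feedback vertex set number in the class WK[1], and noted that the existence of a polynomial kernel was still open. The best previous lower bound we know is that of Jansen and Pieterse [13]. They exclude compressions of HAMILTONIAN CYCLE to $\mathcal O(n^{2-\varepsilon})$ bits, and hence to $\mathcal O(\ell^{2-\varepsilon})$ bits. Gajarský et al. [11] obtained kernels for modulators to bounded treedepth, a parameter incomparable with ours. Blažej et al. [4] studied structural kernels for the traveling salesperson problem, and left the feedback vertex set case open there as well.

**Organization.** Section 2 fixes notation. Section 3 proves the exchange property on which both kernels rest. Section 4 gives the kernels for HAMILTONIAN CYCLE (Section 4.1) and LONG CYCLE (Section 4.2). Section 5 proves the lower bound, and Section 6 lists what remains open.

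## 2 Preliminaries

**Graphs.** Input graphs are simple and undirected, and have at least three vertices. The length $|P|$ of a path or cycle is its number of edges. A set $X\subseteq V(G)$ is a *feedback vertex set* if $G-X$ is a forest. We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|$ for the Euclidean norm.

**Parameterized complexity and kernelization.** A *generalized kernel* of size $f$ maps, in polynomial time, an instance with parameter $\ell$ to an equivalent instance of some fixed parameterized problem whose bit size and parameter are at most $f(\ell)$. It is a *kernel* if the target problem is the original one.

**Cross-composition.** We need the following special case of the notion from [6]. A *cross-composition of cost $f(t)$* of a language $L$ into a parameterized problem takes $t$ strings of a common length $n$. In polynomial time it outputs one instance, with parameter $\mathcal O(f(t)\,n^{\mathcal O(1)})$, which is a YES-instance exactly when one of the strings is in $L$.

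**Theorem 1** ([6], building on [9]; see also [13, Section 2])**.** *Let $\delta,\varepsilon>0$ be reals. If an NP-hard language has a cross-composition of cost $t^{1/\delta+o(1)}$ into a problem with a generalized kernel of size $\mathcal O(\ell^{\delta-\varepsilon})$, then NP $\subseteq$ coNP/poly.*

**Problems considered in this work.** Our most general problem is the following.

> LONG CYCLE PARAMETERIZED BY A FEEDBACK VERTEX SET
> **Input:** A graph $G$, an integer $k$, and a feedback vertex set $X$ of $G$.
> **Parameter:** $\ell:=|X|$.
> **Question:** Is there a cycle on at least $k$ vertices in $G$?

LONG PATH asks for a path instead, and the Hamiltonian problems are the cases $k=|V(G)|$. We assume $\ell\ge1$. If $X$ is not supplied, a 2-approximation [1] can be used.

## 3 A property of unions of perfect matchings

The next lemma is one of the linear dependencies over GF(2) in the matchings connectivity matrix of Cygan, Kratsch, and Nederlof [8]. We include a direct proof.

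**Lemma 1.** *Let $M$ be a perfect matching on $\{s_0,s_1,s_2,t_0,t_1,t_2\}$, and let $P_r=\{s_it_{i+r}: i\in\mathbb Z_3\}$. Then $M\cup P_r$ is a single cycle for either zero or two values $r\in\mathbb Z_3$.*

*Proof.* Suppose that $M$ matches $s$-points to $t$-points. Following $P_r$ and then $M$ permutes the $s$-points, and the three permutations so obtained form a coset of the alternating group. Such a coset contains zero or two 3-cycles.

Otherwise $M$ has one pair of $s$-points, one pair of $t$-points, and one pair $s_it_j$. Then $M\cup P_r$ is a single cycle exactly when $s_it_j\notin P_r$, which holds for two values of $r$. □

We apply the lemma as follows. From a cycle, remove the edges and inner vertices of some edge-disjoint subpaths. Each removed subpath leaves two *loose ends*. A vertex may carry two loose ends, which count as distinct. Now join the loose ends in pairs by new paths, internally disjoint from each other and from what remains. Whether this gives a single cycle depends only on the pairing, which we call *good* if it does.

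**Theorem 2.** *In each statement, fix a pairing of all loose ends that are not named.*

1. *An even number of the pairings $\{ua,bc,dv\}$, $\{uc,da,bv\}$, and $\{uv,ab,cd\}$ are good.*
2. *If $\{ua,bc,dv,u'v'\}$ is good, then so is at least one of*
$$\{uc,dv,u'a,bv'\},\qquad \{ua,bv,u'c,dv'\},\qquad \{uv,u'c,da,bv'\}.$$

*Proof.* Suppose all but six loose ends have been paired. Either a cycle has already been closed, and no completion is good, or the six ends are joined by three paths and Lemma 1 applies. Part 1 follows by taking $s$-points $u,b,d$ and $t$-points $a,c,v$.

For part 2, first fix $dv$, and take $s$-points $u,b,u'$ and $t$-points $a,c,v'$. This shows that the first displayed pairing is good or that $\{uv',ba,u'c,dv\}$ is good. In the latter case fix $u'c$, and take $s$-points $u,b,d$ and $t$-points $a,v,v'$. This shows that the second or the third displayed pairing is good. □

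To read these statements, picture a path from $u$ to $v$ with two gaps. At the first gap the cycle leaves the path to $a$ and returns from $b$. At the second it leaves to $c$ and returns from $d$. Part 1 says that if the order of the gaps matters, then both can be closed, provided we join $a$ to $b$ and $c$ to $d$. Part 2 says that we can move the first gap, or the second gap, or both in reversed order, to any other stretch $u'\dots v'$ of the cycle.

## 4 Polynomial kernels for path and cycle problems

### 4.1 Hamiltonian Cycle

Let $(G,X)$ be an instance and let $F=G-X$. In a Hamiltonian cycle, each vertex of degree at most one in $F$ has an edge to $X$. If there are more than $2\ell$ such vertices, we answer NO. Otherwise let $Z$ consist of $X$ and all vertices whose degree in $F$ is not two, and put $q:=|Z|\le5\ell$. The components of $G-Z$ are paths, which we call *threads*. There are at most $q$ of them, since they correspond to edges of a forest on $Z\setminus X$. Direct each thread from left to right.

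A *gap* of a Hamiltonian cycle $C$ is a thread edge not used by $C$. Each thread vertex has at least as many $C$-edges to $Z$ as incident gaps, with equality at inner vertices of the thread. We can therefore assign to each gap $uv$, with $u$ to the left of $v$, two edges $ux,vy$ of $C$ with $x,y\in Z$, such that no edge is assigned twice. Every $C$-edge from an inner thread vertex to $Z$ is then assigned. We regard the assignment as part of $C$, and call $(x,y)$ the *type* of the gap. There are at most $q$ gaps.

For each type $\tau=(x,y)\in Z^2$ we maintain a list $L(\tau)$. Initially it contains all thread edges $uv$ with $ux,vy\in E(G)$. A Hamiltonian cycle is *admissible* if every gap belongs to the list of its type. Initially all Hamiltonian cycles are admissible.

On each thread, split the edges of $L(\tau)$ into consecutive triples $(e_1,e_2,e_3)$, leaving at most two edges over. These triples are the *$\tau$-windows*. The *span* of a window is the subpath from $e_1$ to $e_3$, both included. Its *core* consists of the edges from $e_2$ up to, but excluding, $e_3$. The window *sees* a type $\sigma$ if its core contains an edge of $L(\sigma)$.

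**Reduction Rule 1.** Let $W=(e_1,e_2,e_3)$ be a $\tau$-window. If every type seen by $W$ is seen by at least $q$ other $\tau$-windows, delete $e_3$ from $L(\tau)$ and recompute the windows.

**Observation 1.** If the rule does not apply, each $\tau$-window sees a type that is seen by at most $q$ $\tau$-windows. Hence there are at most $q^3$ $\tau$-windows, and $|L(\tau)|\le3q^3+2q$.

**Lemma 2.** *Rule 1 preserves the existence of an admissible Hamiltonian cycle.*

*Proof.* To *move* a gap of type $(x,y)$ to a non-gap $uv\in L(x,y)$, we restore the old thread edge and delete its two assigned edges, and then replace $uv$ by $ux$ and $vy$. This preserves all degrees. The result of such moves is therefore an admissible Hamiltonian cycle whenever it is connected.

Suppose that admissible cycles exist before the deletion, and that each has $e_3$ as a gap of type $\tau$. Choose one with the fewest gaps in the core of $W$. If the core has no gap, move the gap from $e_3$ to $e_2$. This does not change the pairing of loose ends, and we have a contradiction.

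Otherwise let $g$ be the last gap in the core, and let $\sigma$ be its type. At least $q$ other $\tau$-windows see $\sigma$. Their spans are edge-disjoint, so one of them, $W'=(e_1',e_2',e_3')$, has no gap in its span. Its core contains an edge $f\in L(\sigma)$, and $e_1'\in L(\tau)$ lies to the left of $f$.

Apply Theorem 2(2) to the consecutive gaps $g,e_3$ and the span of $W'$. We obtain a Hamiltonian cycle by moving $g$ to $f$, by moving the gap at $e_3$ to $e_1'$, or by doing both. The first outcome has fewer gaps in the core of $W$. In the other two, $e_3$ is not a gap. Each outcome is a contradiction. □

**Theorem 3.** HAMILTONIAN CYCLE *parameterized by a feedback vertex set has a kernel with $\mathcal O(\ell^5)$ vertices and edges, and hence of bit size $\mathcal O(\ell^5\log\ell)$.*

*Proof.* Apply Rule 1 exhaustively, which takes polynomial time. Delete every edge between an inner thread vertex and $Z$, except the edges $ux,vy$ for $uv\in L(x,y)$. All admissible cycles survive, so by Lemma 2 the resulting subgraph is equivalent to $G$. By Observation 1 it has $\mathcal O(q^5)$ edges incident with $Z$.

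As long as two adjacent thread vertices both have no neighbor in $Z$, contract the edge between them. Both have degree two, so Hamiltonicity is unaffected. The final graph has $\mathcal O(q^5)$ vertices and edges, and $X$ is still a feedback vertex set. □

**Corollary 1.** *The same bounds hold for* HAMILTONIAN PATH.

*Proof.* Adding a universal vertex reduces the path problem to the cycle problem. To return, add a vertex $x'$ with the same neighbors as some $x\in X$, and attach a pendant vertex to each of $x$ and $x'$. In both reductions the new vertices are put into $X$. □

### 4.2 Long Cycle

For LONG CYCLE the forest may have many leaves. Moreover, a gap may now be long, and the places to which we would like to move one gap may all lie inside another. We first deal with the leaves.

Assume that $G$ has a cycle. Put $F=G-X$, $n=|V(G)|$, and $\lambda=\lfloor\log_2n\rfloor+1$. Root the trees of $F$, and partition their vertices into *heavy paths* [16] by joining each non-leaf to one child with a largest subtree. A path to a root meets at most $\lambda$ heavy paths.

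**Lemma 3.** *In polynomial time one can find a union $B$ of at most $4\lambda^2\ell^3$ heavy paths, closed under taking ancestors, such that for some longest cycle $C$ every component of $C-X$ meets $B$.*

*Proof.* For each $(x,y)\in X^2$ perform $2\lambda\ell$ rounds, stopping early if there is no candidate. In each round choose a longest path of $F$ from a neighbor of $x$ to a neighbor of $y$ that avoids the heavy paths collected so far for $(x,y)$. Then collect the at most $2\lambda$ heavy paths met on the way from its two ends to the root. Let $B$ be the union of everything collected.

Take a longest cycle $C$ for which the fewest components of $C-X$ miss $B$. Suppose that a component $P$, lying between $x$ and $y$ on $C$, misses $B$. Then $P$ was a candidate in every round for $(x,y)$. So $2\lambda\ell$ paths at least as long as $P$ were chosen, and they meet pairwise disjoint sets of heavy paths. The other components of $C-X$ meet at most $2\lambda(\ell-1)$ heavy paths. One chosen path therefore avoids them and can replace $P$, a contradiction. □

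Call a cycle $C$ *normal* if every component of $C-X$ meets $B$. Partition $F[B]$ into *threads*: each vertex of degree at least three in $F[B]$ is a thread by itself, and the components of the rest are the other threads. There are $\mathcal O(\lambda^2\ell^3)$ threads, which we direct from left to right.

A *leg* is a path from a vertex of $B$, its *site*, to a vertex of $X$, its *terminal*, with no inner vertex in $B\cup X$. Let $p(\alpha)$ be the position of the site of $\alpha$ on its thread. Each component of $F-B$ has at most one edge to $B$. This has three consequences.

- A leg is determined by its last edge, so there are at most $n\ell$ legs.
- Legs with different sites are disjoint outside $X$. Edge-disjoint legs with the same site share only that site outside $X$.
- A normal cycle consists of edges of $G[X]$, edges of $F[B]$, and at most $2\ell$ legs.

A subpath of a thread is *clean* for a normal cycle $C$ if it contains no site of a leg of $C$. A clean subpath is either contained in $C$ or vertex-disjoint from $C$.

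A *hook* is a pair $g=(\alpha,\beta)$ of legs on one thread with $p(\alpha)<p(\beta)$. Its *type* is the ordered pair of terminals, its *span* is the subpath between the sites, and its *value* is
$$\operatorname{val}(g)=|\alpha|+|\beta|-(p(\beta)-p(\alpha)).$$
It is a *gap* of $C$ if $C$ contains both legs but no edge or inner vertex of the span. *Opening* a hook replaces its span by its legs, which adds $\operatorname{val}(g)$ to the length. *Closing* a gap is the reverse. The *path of* $g$ consists of both legs and the span, and has length at least $\operatorname{val}(g)$.

A hook $(\alpha,\beta)$ *strictly precedes* a hook $(\gamma,\delta)$ on the same thread if $p(\beta)<p(\gamma)$. It *precedes* it if this holds, or if $\beta$ and $\gamma$ have the same site and are edge-disjoint. We use two kinds of configurations.

- A *double* is a pair $(g,h)$ of hooks in which $g$ precedes $h$. Its value is $\operatorname{val}(g)+\operatorname{val}(h)$.
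- A *triple* is a sequence $(g,h,g')$ in which $g$ precedes $h$ and $h$ precedes $g'$, at least once strictly, and $g,g'$ have the same type. Its value is $\min\{\operatorname{val}(g),\operatorname{val}(g')\}+\operatorname{val}(h)$.

In both cases the type is the pair of types of $g$ and $h$, and the span runs from the first site to the last.

**Lemma 4.** *Given a family of doubles or triples and an integer $K\ge1$, one can in polynomial time select at most $K$ members and mark at most $7K$ vertices, including all sites of selected members, with the following property. If the span of a member $f$ has no marked vertex, then $K$ members were selected, their spans are pairwise disjoint, and their values are at least that of $f$.*

*Proof.* For intervals, the usual greedy algorithm finds a maximum disjoint subfamily and equally many points that meet all intervals. If there are no $K$ disjoint spans, mark such a set of points. Otherwise let $\theta$ be the largest number for which there are $K$ members of value at least $\theta$ with disjoint spans. Select these and mark their sites. Also mark fewer than $K$ vertices meeting the spans of all members of value greater than $\theta$. □

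**Reduction Rule 2.** Perform the following steps once.

1. For each type, apply Lemma 4 with $K=2\ell+1$ to all triples of that type. The maximal unmarked subpaths of threads after this step are called *zones*.
2. For each zone, type, and integer $0\le i<\lambda$, apply Lemma 4 with $K=4(2\ell+1)$ to the doubles of that type whose span lies in the zone and has length in $[2^i,2^{i+1})$. The *cells* are now the maximal unmarked subpaths of threads and the individual marked vertices.
3. For each cell, consider all sequences $\alpha_1,\dots,\alpha_r$ of $r\le4$ edge-disjoint legs with sites in the cell, in nondecreasing order. The *shape* of a sequence lists its terminals and records which consecutive sites coincide. For each shape and each $\epsilon\in\{-1,1\}^r$, keep one sequence that maximizes $\sum_i(|\alpha_i|+\epsilon_i\,p(\alpha_i))$.

Let $G'$ be the union of $G[X]$, $F[B]$, and the legs kept in step 3.

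**Observation 2.** The rule takes polynomial time. There are $\mathcal O(\ell^5\lambda^2)$ zones, $\mathcal O(\ell^{10}\lambda^3)$ cells, and $\mathcal O(\ell^{14}\lambda^3)$ kept legs.

We say that a normal cycle *can be improved* if another normal cycle is at least as long and has fewer legs with unmarked sites. The next two lemmas explain the purpose of steps 1 and 2.

**Lemma 5.** *Let $g$ be a gap of a normal cycle $C$ with unmarked sites. Let $g'$ be a hook of the same type with marked sites and $\operatorname{val}(g')\ge\operatorname{val}(g)$, whose span is clean and contained in $C$. If both spans lie in one zone, then $C$ can be improved.*

*Proof.* By symmetry, let $g'$ lie to the right of $g$. Between them, subpaths of $C$ alternate with gaps $h_1,\dots,h_r$. If one of these subpaths is a single vertex, its two legs are divided between the two adjacent gaps.

Remove from $C$ the legs of $g,h_1,\dots,h_r$ and the thread edges between the left site of $g$ and the right site of $g'$. Let $P_i$ be the pairing of the loose ends that corresponds to the order of gaps
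$$h_1,\dots,h_i,\ g,\ h_{i+1},\dots,h_r.$$
The pairing $P_0$ is good. If $P_r$ is good, then closing $g$ and opening $g'$ improves $C$.

Otherwise there is an $i$ for which $P_{i-1}$ is good and $P_i$ is not. Put $h=h_i$. Close $g$ and $h$, and join the two terminals of each by a virtual edge of length zero. By Theorem 2(1) this gives a single cycle $C^\circ$, of length $|C|-\operatorname{val}(g)-\operatorname{val}(h)$.

The triple $(g,h,g')$ lies in a zone and has value $\operatorname{val}(g)+\operatorname{val}(h)$. Step 1 therefore selected $2\ell+1$ triples of the same type, with disjoint spans and at least this value. One of them, $(f,h',f')$, has a clean span, which is either disjoint from $C^\circ$ or contained in it.

If it is disjoint, replace the virtual edges by the path of $h'$ and the path of one of $f,f'$ whose span is disjoint from that of $h'$. If it is contained in $C^\circ$, delete the virtual edges, and open either $f$ and $h'$, or $h'$ and $f'$. By Theorem 2(1), one of these two choices gives a single cycle.

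In both cases we obtain a normal cycle of length at least $|C|$. The legs of $g$ have disappeared, and all new legs have marked sites. □

**Lemma 6.** *If a cell contains two gaps of a normal cycle $C$, one preceding the other, then $C$ can be improved.*

*Proof.* Choose two consecutive such gaps $g=(\alpha,\beta)$ and $h=(\gamma,\delta)$. Let $V$ be the value of the double $(g,h)$, let its span have length in $[2^i,2^{i+1})$, and put $\Delta=p(\gamma)-p(\beta)$.

Step 2 selected $4(2\ell+1)$ doubles of the same type in the same zone, with value at least $V$ and with disjoint spans of length at least $2^i$. Split them into consecutive groups of four. For some group $D_1,\dots,D_4$, the subpath $J$ from the first site of $D_1$ to the last site of $D_4$ is clean. The distance between the spans of $D_1$ and $D_4$ is at least $2^{i+1}>\Delta$.

If $J$ is contained in $C$, then one of the two hooks of $D_1$ has value at least that of the corresponding gap, and Lemma 5 applies. So assume that $J$ is disjoint from $C$. It is also disjoint from the span of $(g,h)$. Indeed, its ends are marked, so otherwise it would contain that span and would not be clean.

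Close $g$ and $h$, and let $a,b,c,d$ be the loose ends at the terminals of $\alpha,\beta,\gamma,\delta$. The resulting graph has $|C|-V$ edges. It consists of two possibly trivial paths with ends $a,b,c,d$, and possibly some cycles. Each cycle uses a new edge, and so contains the whole span of $(g,h)$. Thus there is at most one cycle.

Choose $\pi\in\{\{ab,cd\},\{ac,bd\}\}$ different from the pairing given by the two paths. Joining the ends according to $\pi$ merges the two paths into one cycle. In any double of our type, the two legs that correspond to a pair of $\pi$ have different sites, and so form a hook. Note also that the four legs of $D_1$ have total length at least $V$, as do those of $D_4$.

*Case 1: there is no cycle.* Join one pair of $\pi$ by the path of its hook in $D_1$, and the other pair by the path of its hook in $D_4$. There are two ways to do this, and together they use all eight legs. One of them therefore adds at least $V$ edges.

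*Case 2: there is a cycle.* For one pair of $\pi$, open its hook in $(g,h)$. This turns the cycle into a path joining that pair. Join the other pair through $J$, using the leg of $D_1$ for one end and the leg of $D_4$ for the other. There are four ways to do this, and each gives a single cycle.

The two hooks of $(g,h)$ determined by $\pi$ have total value at least $V-2\Delta$, and each is opened in two of the four ways. Each leg of $D_1$ and $D_4$ is used in exactly one of the four ways. Every way uses at least $\Delta$ edges of $J$. The average increase in length is therefore at least
$$\frac{V-2\Delta}{2}+\frac{2V}{4}+\Delta=V.$$

In both cases we obtain a normal cycle of length at least $|C|$ with fewer legs at unmarked sites. □

**Lemma 7.** *The graph $G'$ contains a longest cycle of $G$.*

*Proof.* By Lemma 3, some longest cycle is normal. Choose such a cycle $C$ that cannot be improved.

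A cell consisting of one vertex has at most two legs of $C$. In any other cell, the legs of $C$, read from left to right, alternately begin and end subpaths of $C$ on the thread. An ending leg followed by a beginning leg is a gap. Five legs would give two gaps, so by Lemma 6 there are at most four.

Consider one cell. Put $\epsilon_i=-1$ if its $i$-th leg begins a subpath and $\epsilon_i=1$ if it ends one; for a one-vertex cell choose any signs. Replace these legs by the sequence kept for the same shape and signs, and shift the ends of the subpaths accordingly. The subpaths remain disjoint, the same edges of $F[B]$ leave the cell, and the pairing of loose ends is unchanged. So the result is again a normal cycle. Its length changes by the change in $\sum_i(|\alpha_i|+\epsilon_ip(\alpha_i))$, which is nonnegative. Doing this in every cell gives a longest cycle inside $G'$. □

We finish with the binary encoding argument of [5, Section 4.2].

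**Theorem 4.** LONG CYCLE PARAMETERIZED BY A FEEDBACK VERTEX SET *has a polynomial kernel.*

*Proof.* We may assume $k\le n$. Compute $G'$. By Lemma 3 and Observation 2, it has $(\ell\lambda)^{\mathcal O(1)}$ edges incident with $X$, and the forest $G'-X$ is a union of $(\ell\lambda)^{\mathcal O(1)}$ paths.

Suppose that $\lambda>\ell^2$. A cycle is determined by its at most $2\ell$ edges incident with $X$, because parity then forces the forest edges, starting from the leaves. We can thus enumerate all cycles of $G'$ by trying $(\ell\lambda)^{\mathcal O(\ell)}\le2^{\mathcal O(\sqrt\lambda\log\lambda)}=n^{\mathcal O(1)}$ edge sets. By Lemma 7 this solves the instance.

Suppose that $\lambda\le\ell^2$. Suppress the vertices of degree two outside $X$, and record the lengths of the resulting edges in binary. This gives a weighted multigraph described by $\ell^{\mathcal O(1)}$ bits. Deciding whether it has a cycle of weight at least $k$ is in NP. A Karp reduction to LONG CYCLE gives an equivalent instance of size $\ell^{\mathcal O(1)}$, whose whole vertex set we take as the feedback vertex set. □

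**Corollary 2.** LONG PATH *parameterized by a feedback vertex set has a polynomial kernel.*

*Proof.* We may assume $k\ge2$. Add a universal vertex to $G$ and to $X$, and increase $k$ by one. Apply Theorem 4, followed by a Karp reduction to LONG PATH. □

## 5 Lower bounds for path and cycle problems

We now show that the exponent in Theorem 3 cannot be lowered. Section 5.1 stores $t$ bits on a collection of paths attached to little more than $t^{1/5}$ further vertices. Section 5.2 makes a Hamiltonian cycle read a string from such gadgets and verify it.

### 5.1 A memory gadget

The gadget consists of *tracks* and *terminals*. A track is a path
$$\mathit{start},\ z_0,\ p_1^-,\ p_1^+,\ z_1,\ \dots,\ p_r^-,\ p_r^+,\ z_r,\ \mathit{end},$$
and the edges $p_i^-p_i^+$ are its *positions*. Each terminal is an *entry* or an *exit*. Starts count as entries and ends count as exits. All other terminals lie outside the tracks. Each position $p$ has some of these as its exits, adjacent to $p^-$, and some as its entries, adjacent to $p^+$. There are no other edges.

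A *link* is an additional edge from an exit to an entry. Let $\Lambda$ be a matching of links that covers all starts and ends, and call the terminals it covers *active*. A *$\Lambda$-tour* is a cycle that contains $\Lambda$ and visits exactly the track vertices and the active terminals.

The vertices $z_i$ have degree two. So at each position $p$, a tour either uses $p^-p^+$ or *cuts* $p$, meaning that it leaves $p^-$ to an exit and enters $p^+$ from an entry. Every active terminal outside the tracks is used by exactly one cut, and no position is cut twice. We orient a tour along the tracks and from exits to entries along the links.

To control which cuts are possible we use integer points in convex position. This is the idea behind the constructions of Behrend [3] and of Ruzsa and Szemerédi [14], which Dell and van Melkebeek [9] applied to kernel lower bounds. For $u\in\mathbb Z^d$ put $\hat u=(u,\|u\|^2)$.

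**Proposition 1.** *For vectors in $\mathbb Z^d$ the following hold.*

1. *If $u+v=2w$ and $\|u\|=\|v\|=\|w\|$, then $u=v=w$.*
2. *If $\hat u+\hat v=2\hat w$, then $u=v=w$.*
3. *If $\hat c+\hat\jmath=\hat u+\hat v$, then $\|c-j\|^2=\|u-j\|^2+\|v-j\|^2$.*

*Proof.* Parts 1 and 2 follow from $\|u-v\|^2=2\|u\|^2+2\|v\|^2-\|u+v\|^2$. In part 3 the right side equals $\|u\|^2+\|v\|^2-2\langle u+v,j\rangle+2\|j\|^2$. Substituting the hypothesis gives $\|c\|^2-2\langle c,j\rangle+\|j\|^2$. □

**The gadget.** Fix $d$, let $Q=[m]^d$, and let $T\colon Q^5\to\{0,1\}$ be the table to be stored. Put
$$\mu(c,s)=(c-s,\|s\|^2),\qquad \nu(c,s)=(c+s,\|s\|^2).$$

There is one *empty track* without positions, and one track for each $c\in Q$. Track $c$ is a concatenation of *blocks* $(c,s)$, one for each $s\in Q$. Block $(c,s)$ has the following positions, in this order.

1. A left opening and a right opening.
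2. For each $j\in Q$ in turn: the left post $(c,s,j)$, the data positions $(c,s,j,x,y)$ for all $x,y\in Q$, and the right post $(c,s,j)$.
3. A right closing and a left closing.

Table 1 lists their terminals. Equal names with equal indices denote the same terminal. For fixed $d$ there are $\mathcal O(m^{d+2})$ terminals.

| Position in block $(c,s)$ | Exits | Entries |
|---|---|---|
| left opening | $A[\nu(c,s)]$ | $I[c]$ |
| left closing | $O[c]$ | $B[\nu(c,s)]$ |
| left post $(c,s,j)$ | $J[j]$, $D[\hat c+\hat\jmath]$ | $Y[\mu(c,s)]$, $E[\hat c-\hat\jmath]$ |
| right opening | $B'[\mu(c,s)]$ | $O'[c]$ |
| right closing | $I'[c]$ | $A'[\mu(c,s)]$ |
| right post $(c,s,j)$ | $Y'[\nu(c,s)]$, $E'[\hat c-\hat\jmath]$ | $J'[j]$, $D'[\hat c+\hat\jmath]$ |
| data $(c,s,j,x,y)$ | $P[x]$ | $R[y,T(c,s,j,x,y)]$ |

Table 1: The terminals of the memory gadget.

**Queries.** Fix an address $\mathbf a=(c^*,s^*,j,x,y)\in Q^5$ and a bit $b$. Call $(c^*,s^*)$ the *target block*. Any other block $(c,s)$ is a *left block* if $\mu(c,s)=\mu(c^*,s^*)$, and a *right block* if $\nu(c,s)=\nu(c^*,s^*)$.

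All these blocks lie on different tracks. Indeed, $c$ together with either $\mu(c,s)$ or $\nu(c,s)$ determines $s$. And if $(c,s)$ were a left block and $(c,s')$ a right block, then $s+s'=2s^*$ with equal norms. By Proposition 1(1), both would be the target block. Call the remaining tracks, including the empty track, *idle*.

The matching $\Lambda(\mathbf a,b)$ consists of the following links.

1. For each left block $(c,s)$:
$$A[\nu(c,s)]\to B[\nu(c,s)],\qquad D[\hat c+\hat\jmath]\to\mathit{start}(c),\qquad \mathit{end}(c)\to E[\hat c-\hat\jmath].$$
2. For each right block $(c,s)$:
$$B'[\mu(c,s)]\to A'[\mu(c,s)],\qquad E'[\hat c-\hat\jmath]\to\mathit{start}(c),\qquad \mathit{end}(c)\to D'[\hat c+\hat\jmath].$$
3. The links $\mathit{end}(c^*)\to\mathit{start}(c^*)$ and $Y'[\nu(c^*,s^*)]\to Y[\mu(c^*,s^*)]$.
4. The links of the *main route*. List these entry–exit pairs in order, breaking ties lexicographically:
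   - $(I[c],O[c])$ for the left blocks, by decreasing $\|c-j\|$;
   - the start and end of each idle track;
   - $(R[y,b],P[x])$;
   - $(O'[c],I'[c])$ for the right blocks, by increasing $\|c-j\|$.

   Link $J[j]$ to the first entry, each exit to the next entry, and the last exit to $J'[j]$.

This is a matching, because $\nu$ is injective on the left blocks and $\mu$ is injective on the right blocks. The right side mirrors the left side: reverse all directions, exchange primed and unprimed names, and exchange $\mu$ and $\nu$.

**Lemma 8.** *A $\Lambda(\mathbf a,b)$-tour exists if and only if $T(\mathbf a)=b$.*

*Proof.* Let $(c_1,s_1),\dots,(c_r,s_r)$ be the left blocks in the order of the main route. Write $D_i=D[\hat c_i+\hat\jmath]$ and $E_i=E[\hat c_i-\hat\jmath]$, and let $\pi_i$ be the left post $(c_i,s_i,j)$. Write $J,Y,J',Y',P,R$ for the unique active terminals with these names.

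If the left opening and closing of block $i$ are cut, the link from $A$ to $B$ bypasses that block. We call the resulting path from $\mathit{start}(c_i)$ to $\mathit{end}(c_i)$ the *outer part* of track $c_i$. If moreover $\pi_i$ is cut using $D_i$ and $E_i$, we get a *detour*: the tour leaves at $\pi_i^-$, traverses the outer part, and returns at $\pi_i^+$.

Suppose that $T(\mathbf a)=b$. Make these cuts in all left blocks, and their mirror images in all right blocks. Cut the left post $(c^*,s^*,j)$ using $J,Y$, the right post $(c^*,s^*,j)$ using $Y',J'$, and the data position $\mathbf a$ using $P,R$. Starting from $J$, we then traverse:

- the left blocks with their detours, and the idle tracks, arriving at $R$;
- track $c^*$ from the data position to the right post, the link $Y'\to Y$, and track $c^*$ from the left post to the data position, arriving at $P$;
- the right blocks with their detours, arriving at $J'$;
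- the rest of track $c^*$, using the link from its end to its start, arriving at $J$.

This is a tour. For the converse, consider any tour. We first restrict its cuts.

**Claim 1.** *The following statements and their mirror images hold.*

1. *The left openings and closings that are cut are exactly those of the left blocks.*
2. *The entry $E_i$ is used at a left post $(c_i,s,j)$ for some $s$, with exit $D_i$ or $J$.*
3. *The entry $Y$ is used in the target block or in a left block. Suppose it is used in left block $g$. If the exit is $J$, the position is $\pi_g$. If the exit is $D_i$, then $g>i$ or the position is $\pi_i$.*

*Proof.* (1) Suppose both terminals of the left opening or closing of $(c,s)$ are active. Then $c=c_i$ and $\nu(c_i,s)=\nu(c_g,s_g)$ for some $i,g$. Since $c_i-s_i=c_g-s_g$, we get $s_i+s=2s_g$ with equal norms. Hence $s=s_i$ by Proposition 1(1). Conversely, these positions must be cut, since $I[c_i]$ and $O[c_i]$ are active.

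(2) Let $E_i$ be used at $(c,s,j')$, so that $\hat c-\hat\jmath'=\hat c_i-\hat\jmath$. If the exit is $J$, then $j'=j$ and hence $c=c_i$. If the exit is $D_g$, then also $\hat c+\hat\jmath'=\hat c_g+\hat\jmath$. Adding the equations gives $2\hat c=\hat c_i+\hat c_g$. By Proposition 1(2) we have $c=c_i=c_g$, and then $j'=j$.

(3) The first two assertions are immediate from Table 1. If $D_i$ is an exit of the post $(c_g,s_g,j')$, then Proposition 1(3) gives $\|c_i-j\|^2=\|c_g-j\|^2+\|j'-j\|^2$. If $j'\ne j$, this implies $g>i$. If $j'=j$, then $c_g=c_i$ and the post is $\pi_i$. □

The tour cuts exactly one data position $p$, using $P$ and $R$. Replace the edges $p^-P$ and $Rp^+$ by $p^-p^+$ and a new edge $RP$. The resulting 2-regular graph $H$ has at most two cycles. Let $H_0$ be the one containing $RP$.

Call a cycle of $H$ a *left cycle* if it avoids $RP$ and meets only tracks of left blocks. There is at most one left cycle, since $H_0$ is not one. Call $i$ *crossed* if $E_i$ is used with exit $J$. At most one index is crossed. By Claim 1(2), $Y$ is used with exit $D_i$ if $i$ is crossed, and with exit $J$ if no index is crossed.

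**Claim 2.** *The entry $Y$ is used in the target block. If some index is crossed, then $H$ has a left cycle.*

*Proof.* By Claim 1, the only cut of $H$ that can lie in the outer part of track $c_i$ is the one using $E_i$. Suppose that $i$ is not crossed and that this cut lies in the outer part. Then the piece before the cut is closed up through $D_i$, and the piece after it through $E_i$. These are two left cycles, which is impossible. So every uncrossed $i$ is cut at $\pi_i$ and gives a detour.

If no index is crossed, all posts $\pi_i$ are occupied in this way, and Claim 1(3) puts $Y$ in the target block. Now let $i$ be crossed. There are two cases.

First, suppose the cut using $J,E_i$ lies in the outer part. The piece after it is closed up through $E_i$, giving a left cycle. If $Y$ were used in a left block, there would be a second left cycle. It runs from $J$ along the left blocks and their detours to the cut using $D_i,Y$, leaves through $D_i$, and follows the first piece of the outer part back to $J$.

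Second, suppose the cut using $J,E_i$ is at $\pi_i$. The route from $J$ along the left blocks and their detours to $\pi_i^-$ returns to $J$, giving a left cycle. If $Y$ were used in left block $g$, then $g>i$ by Claim 1(3), since $\pi_i$ is occupied. There would again be a second left cycle. It runs from $\pi_i^+$ along the left blocks and their detours to the cut using $D_i,Y$, and returns through $D_i$, the outer part of track $c_i$, and $E_i$.

In both cases there is a left cycle, and $Y$ must be used in the target block. □

By symmetry, $Y'$ is also used in the target block. These are the only two cuts of $H$ on track $c^*$. Start at $Y$ and follow this track to the cut using $Y'$, passing from its end to its start if necessary. With the link $Y'\to Y$ this gives a cycle $H_1\ne H_0$.

Thus $H=H_0\cup H_1$, and there is no left cycle. By Claim 2 no index is crossed, so $Y$ is used with $J$ at the left post $(c^*,s^*,j)$. Symmetrically, $Y'$ is used at the right post $(c^*,s^*,j)$. The positions on $H_1$ are therefore exactly the data positions between these two posts.

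The edge $p^-p^+$ lies on $H_1$, since otherwise $H_1$ would be a proper subcycle of the tour. As $p$ has exit $P[x]$ and entry $R[y,b]$, it is the data position $\mathbf a$, and $T(\mathbf a)=b$. □

### 5.2 Hamiltonian Cycle with a modulator to disjoint paths

We must force a Hamiltonian cycle to pose a valid query, while increasing the number of terminals only slightly. A generic Karp reduction would cost too much. We instead use exclusive-or constraints, as introduced by Garey, Johnson, and Tarjan [12], implemented by the following gadget.

**Proposition 2** ([5, Figure 2 and Proposition 5])**.** *There is a fixed graph, the domino, with two disjoint pairs of distinguished vertices, each pair being joined by a Hamiltonian path of the domino. If the domino is an induced subgraph of a larger graph and only these four vertices have outside neighbors, then every Hamiltonian cycle covers the domino by a single path joining one of the two pairs.*

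Let $G$ be a graph with $U\subseteq X\subseteq V(G)$. Let $E_0$ be a set of edges of $G[X]$, and let $e_0\notin E_0$ be another edge of $G[X]$. Let $\Phi$ be a Boolean circuit of fan-in two with an input for each member of $U\cup E_0$, and possibly further inputs. Its size $|\Phi|$ counts gates and inputs.

A cycle $C$ is *accepted* if it contains $e_0$ and all vertices outside $U$, and if $\Phi$ is satisfiable when the inputs for $U\cup E_0$ indicate membership in $C$.

**Lemma 9.** *In polynomial time one can construct $G^*$ and $X^*$, with $G^*-X^*=G-X$ and $|X^*|=\mathcal O(|X|+|\Phi|)$, such that $G^*$ is Hamiltonian if and only if $G$ has an accepted cycle.*

*Proof.* Using auxiliary variables, express $\Phi$ by $\mathcal O(|\Phi|)$ clauses with three literals. Express each clause $x\vee y\vee z$ by requiring exactly one true literal in each of $(\neg x,a,b)$, $(b,y,c)$, and $(c,d,\neg z)$, where $a,b,c,d$ are new variables (cf. [15]).

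Replace $e_0$ by a path with $\mathcal O(|\Phi|)$ special edges, each preceded and followed by a vertex that will keep degree two. Use the special edges as follows.

- For each $u\in U$, take a special edge $f_u$ and join both its ends to $u$. A Hamiltonian cycle either picks up $u$ here, or uses $f_u$ and visits $u$ elsewhere.
- For each variable, replace a special edge by two parallel edges, one for each of its literals.
- For each exactly-one constraint, replace a special edge by three parallel edges, one for each literal occurrence.

A Hamiltonian cycle uses exactly one edge of each parallel class. We declare some pairs of edges *exclusive*, meaning that exactly one of the two must be used. The edge of a literal occurrence is exclusive with the variable edge of the opposite literal. Each $e\in E_0$ and each $f_u$ is exclusive with the negative edge of its input variable. This multigraph has a Hamiltonian cycle respecting all exclusive pairs if and only if $G$ has an accepted cycle.

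Take a domino for each exclusive pair, and assign one distinguished pair of vertices to each of its two edges. Replace each edge by a chain that passes in series through all its dominoes, entering and leaving each at the assigned pair. Every distinguished vertex then has exactly one outside edge. By Proposition 2, a Hamiltonian cycle uses a chain entirely or not at all, and it uses exactly one of the two chains through each domino. Conversely, every Hamiltonian cycle respecting the exclusive pairs extends through the dominoes.

Discard any remaining duplicate edges, and let $X^*$ consist of $X$ and all new vertices. □

**Theorem 5.** *Unless NP $\subseteq$ coNP/poly,* HAMILTONIAN CYCLE *parameterized by a feedback vertex set $X$ has no generalized kernel of size $\mathcal O(|X|^{5-\varepsilon})$ for any $\varepsilon>0$. This holds even if $G-X$ is a disjoint union of paths.*

*Proof.* Fix an NP-complete language $L\subseteq\{0,1\}^*$ and an integer $d$ with $5d/(d+2)>5-\varepsilon$. By Theorem 1 it suffices to give a cross-composition of cost $t^{(d+2)/(5d)+o(1)}$.

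Given $t$ strings of length $n\ge1$, let $m=\lceil t^{1/(5d)}\rceil$ and $Q=[m]^d$. Repeating strings if necessary, index them as $w_{\mathbf a}$ for $\mathbf a\in Q^5$. Construct a graph $G$ as follows.

1. For each $i\in[n]$, take a memory gadget whose table maps $\mathbf a$ to the $i$-th bit of $w_{\mathbf a}$. Denote its query matchings by $\Lambda_i(\mathbf a,b)$.

2. Redirect the last edge of the empty track of gadget $i$ to the end of the empty track of gadget $i+1$, cyclically. A choice of query links and cuts in all gadgets now forms one cycle exactly when it formed a tour in each gadget separately.

3. Let $N=\mathcal O(nm^{d+2})$ be a power of two that is at least the total number of terminals. Add a Beneš network [10]. This graph has $\mathcal O(\log N)$ layers of $N$ vertices and bounded degree. Every bijection from its first layer to its last is realized by vertex-disjoint paths that visit each layer once. Join each exit to a private vertex of the first layer, and each entry to a private vertex of the last layer.

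Let $U$ consist of all terminals and network vertices, and let $X$ consist of $U$ and the middle vertices of the empty tracks. Then $G-X$ is a disjoint union of paths. Let $E_0$ be the set of edges incident with network vertices, and let $e_0$ be the first edge of an empty track.

The further inputs of the circuit $\Phi$ are an address $\mathbf a\in Q^5$, a string $b_1\dots b_n$, and an NP-witness. The circuit checks that:

- the witness certifies $b_1\dots b_n\in L$;
- the chosen terminals are exactly those covered by $\Lambda=\bigcup_i\Lambda_i(\mathbf a,b_i)$;
- the chosen edges of $E_0$ form disjoint paths that visit each layer once and join exactly the pairs in $\Lambda$.

We claim that size $N\log^{\mathcal O(1)}N+n^{\mathcal O(1)}$ suffices. The first check has size $n^{\mathcal O(1)}$. For each track, arithmetic on $\mathcal O(\log N)$-bit numbers determines whether it has a left, right, or target block, and gives its active terminals and its links outside the main route. The links of the main routes are then obtained by sorting. The chosen network edges are checked locally, and the name of each exit is passed along them layer by layer. The resulting lists are sorted and compared. Sorting $\mathcal O(N)$ such records takes $N\log^{\mathcal O(1)}N$ gates using Batcher's network [2]. This proves the claim.

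Suppose that $G$ has an accepted cycle. Replacing its network paths by links gives a $\Lambda_i(\mathbf a,b_i)$-tour in every gadget. By Lemma 8 we have $b_1\dots b_n=w_{\mathbf a}$, and so $w_{\mathbf a}\in L$. Conversely, if $w_{\mathbf a}\in L$, take the tours provided by Lemma 8 and route their links through the network. This gives an accepted cycle.

Lemma 9 now yields, in polynomial time, an instance that is Hamiltonian exactly when some input string is in $L$. Its parameter is at most
$$N\log^{\mathcal O(1)}N+n^{\mathcal O(1)}\le t^{(d+2)/(5d)+o(1)}\,n^{\mathcal O(1)},$$
as required. □

The reduction from cycles to paths in Corollary 1 adds three vertices to $X$ and leaves $G-X$ unchanged. Taking $k=|V(G)|$ covers the two remaining problems.

**Corollary 3.** *The lower bound of Theorem 5 also holds for* HAMILTONIAN PATH, LONG CYCLE, *and* LONG PATH.

## 6 Conclusion

We have shown that the Hamiltonian and long variants of the path and cycle problems have polynomial kernels parameterized by a feedback vertex set. Together with the outerplanar lower bound [5, Theorem 8], this completes the classification by distance to bounded treewidth. Assuming NP $\not\subseteq$ coNP/poly, HAMILTONIAN CYCLE and LONG CYCLE have polynomial kernels parameterized by a modulator to treewidth $\eta$ exactly when $\eta\le1$. For HAMILTONIAN CYCLE and $\eta=1$, the optimal exponent is five.

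We have not determined the optimal exponent for LONG CYCLE. It is at least five, while our upper bound is much larger and passes through a Karp reduction. The parameterization by a modulator to cographs, also proposed in [5], is not addressed here. Finally, it would be interesting to know whether the exchanges of Section 4.2 extend to the traveling salesperson problem considered in [4].

## References

[1] V. Bafna, P. Berman, T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. *SIAM J. Discrete Math.* 12, 1999.

[2] K. E. Batcher. Sorting networks and their applications. *AFIPS Spring Joint Computer Conference*, 1968.

[3] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[4] V. Blažej, P. Choudhary, D. Knop, Š. Schierreich, O. Suchý, T. Valla. On polynomial kernels for traveling salesperson problem and its generalizations. *ESA*, 2022. arXiv:2207.01109.

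[5] H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernel bounds for path and cycle problems. *Theoret. Comput. Sci.* 511, 2013. Numbering follows arXiv:1106.4141.

[6] H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014.

[7] H. L. Bodlaender, S. Thomassé, A. Yeo. Kernel bounds for disjoint cycles and disjoint paths. *Theoret. Comput. Sci.* 412, 2011.

[8] M. Cygan, S. Kratsch, J. Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. *J. ACM* 65, 2018.

[9] H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.

[10] V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.

[11] J. Gajarský, P. Hliněný, J. Obdržálek, S. Ordyniak, F. Reidl, P. Rossmanith, F. Sánchez Villaamil, S. Sikdar. Kernelization using structural parameters on sparse graph classes. *J. Comput. Syst. Sci.* 84, 2017.

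[12] M. R. Garey, D. S. Johnson, R. E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. *SIAM J. Comput.* 5, 1976.

[13] B. M. P. Jansen, A. Pieterse. Sparsification upper and lower bounds for graph problems and not-all-equal SAT. *Algorithmica* 79, 2017. arXiv:1509.07437.

[14] I. Z. Ruzsa, E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloq. Math. Soc. János Bolyai* 18, 1978.

[15] T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[16] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 1983.

[17] M. Włodarczyk. Designing compact ILPs via fast witness verification. *IPEC*, 2025. arXiv:2509.25445.
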